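\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\mc}{\mathcal M}
\newcommand{\secref}[1]{\S\ref{#1}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Multiplicity estimates: the B\'ezout bound}
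\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $P$ be a polynomial of degree $d$ and $V$ a polynomial vector
  field of degree $\delta$ on $\C^n$. We show that the multiplicity of
  $P$ along the trajectories of $V$ is controlled by canonical
  algebraic cycles, the one of codimension $r$ having degree at most
  $\beta_r=d(d+\delta-1)\cdots(d+(r-1)(\delta-1))$. No transversality
  is assumed, and the bounds are attained simultaneously for all
  $n,d,\delta$. This is an optimal form of Binyamini's theorem on
  multiplicity cycles. At a single point we obtain the bound
  $\beta_1+\cdots+\beta_n$, and the bound $\beta_n+n-1$ when
  $d\ge n-1$. In each dimension this determines the order of growth of
  the maximal multiplicity, jointly in $d$ and $\delta$. The results
  extend to invariant subvarieties and to Newton polytopes.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

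Fix integers $n,d,\delta\ge1$, and let
\begin{equation}\label{eq:VP}
  V=\sum_{i=1}^n Q_i\,\partial_{x_i},\quad \deg Q_i\le\delta,
  \qquad P\neq0,\quad \deg P\le d
\end{equation}
be a polynomial vector field and a polynomial on $\C^n$. If
$V(p)\ne0$, the order of vanishing of $P$ on the trajectory through
$p$ is
\begin{equation}\label{eq:mult}
  \mult_p^VP=\min\{k\ge0: V^kP(p)\neq0\}.
\end{equation}
We take~\eqref{eq:mult} as the definition at every point. At a zero of
$V$ its value is $0$ or $\infty$. We wish to know how large the finite
values of this function can be, and how often large values can occur.

Since $\deg V^kP\le d+k(\delta-1)$, the natural guess involves the
B\'ezout numbers
\begin{equation}\label{eq:beta}
  \beta_r:=\prod_{k=0}^{r-1}\big(d+k(\delta-1)\big).
\end{equation}
Suppose that $p$ is an isolated solution of
$P=VP=\cdots=V^{n-1}P=0$. Restricting the equations to the trajectory
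shows that this solution has length at least $\mult_p^VP-n+1$, and
hence $\mult_p^VP\le\beta_n+n-1$. The difficulty is that $p$ need not
be isolated. Removing the excess components requires further
derivatives, and their degrees grow with the multiplicity one is
trying to bound. We show that the B\'ezout numbers nevertheless govern
the general case.

\subsection{Historical sketch}

In transcendental number theory, estimates of this kind were developed
by Brownawell and Masser~\cite{bm} and by Nesterenko~\cite{nest}.
Nesterenko obtained the correct order $d^n$ with respect to $d$, with
a constant doubly exponential in $n$. He also estimated sums of
multiplicities over several points.

In control theory, Risler~\cite{risler} treated the plane in
connection with the degree of nonholonomy. Gabrielov, Jean and
Risler~\cite{gjr} proved the bound $d+2d(d+\delta-1)^2$ for $n=3$.
Gabrielov~\cite{gab} expressed the multiplicity through Euler
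characteristics of Milnor fibers, and deduced a bound which is singly
exponential in $n$ and of order $d^{2n}$.

Binyamini~\cite{bin:morse} combined the advantages of these two lines
of work, and in~\cite{bin:cycles} he also treated singular points
under Nesterenko's D-property. Binyamini and Salant~\cite{bs} have
recently proved an arithmetic analog for zeros in a compact part of a
trajectory, with constants depending on the trajectory.

\subsection{The estimates of Binyamini}

To our knowledge, the best available estimates in terms of
$n,d,\delta$ are those of~\cite{bin:morse,bin:cycles}. The main result
of the first paper reads as follows.

\begin{Thm*}[\cite{bin:morse}]
  If $d\ge n-1$, there are effective cycles of codimensions
  $r=1,\ldots,n$ in $\C^n$, of degrees less than
  \begin{equation}\label{eq:bin-cycles}
    2^n\big(d+(r-1)(\delta-1)\big)^r,
  \end{equation}
  such that any finite value $\mult_p^VP$ is at most the total degree
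  of those of their components that contain $p$. Consequently
  \begin{equation}\label{eq:bin-point}
    \mult_p^VP\le2^{n+1}\big(d+(n-1)(\delta-1)\big)^n.
  \end{equation}
\end{Thm*}

For a Zariski dense trajectory, \cite{bin:cycles} gives the further
bound
\begin{equation}\label{eq:bin-second}
  \mult_p^VP\le(d+\tilde a_{n,\delta})^n+2(d+\tilde a_{n,\delta})^{n-1},
\end{equation}
where $\tilde a_{n,\delta}$ is singly exponential in $n$ and
polynomial in $\delta$. This is better than~\eqref{eq:bin-point} when
$d$ is very large.

\subsection{Overview of this paper}

The cycles of~\cite{bin:morse} are built from polar varieties of a
generic deformation of $P$. Ours are read off from the multiplicity
function itself. For $k\ge1$ put
\begin{equation}\label{eq:sigma}
  \Sigma_k:=\{P=VP=\cdots=V^{k-1}P=0\}=\{p:\mult_p^VP\ge k\}.
\end{equation}

\begin{Def}\label{def:mc}
  A \emph{stratum} is an irreducible component $Z$ of some $\Sigma_k$
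  which is not contained in $\bigcap_k\Sigma_k$. Its \emph{jump}
  $j(Z)$ is the number of indices $k$ for which $Z$ is a component of
  $\Sigma_k$. The $q$-th \emph{multiplicity cycle} is the sum
  $\mc^q:=\sum j(Z)[Z]$ over the strata of dimension $q$.
\end{Def}

The chain $\Sigma_1\supset\Sigma_2\supset\cdots$ stabilizes, so these
sums are finite. A point of finite multiplicity $\mu$ lies on a
component of each of $\Sigma_1,\ldots,\Sigma_\mu$, and these
components are strata. Therefore
\begin{equation}\label{eq:pointwise}
  \mult_p^VP\le\sum_{Z\ni p}j(Z)\qquad\text{whenever }\mult_p^VP<\infty.
\end{equation}
Here a component through $p$ contributes only its coefficient,
without the factor $\deg Z$ allowed in the theorem quoted above. Our
main result bounds the degrees of these cycles.

\begin{Thm}\label{thm:cycles}
  For all $V,P$ as in~\eqref{eq:VP},
  \begin{equation}\label{eq:main}
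    \deg\mc^{n-r}\le\beta_r,\qquad r=1,\ldots,n.
  \end{equation}
  For every $n,d,\delta$ there are $V,P$ for which~\eqref{eq:main} is
  an equality for all $r$ and~\eqref{eq:pointwise} is an equality at
  every point of $\C^n$.
\end{Thm}

For a single point we have the following. Its second part is the bound
of the isolated case, with no isolatedness assumption.

\begin{Thm}\label{thm:point}
  Suppose that $\mult_p^VP$ is finite. Then
  $\mult_p^VP\le\beta_1+\cdots+\beta_n$. If $d\ge n-1$, then
  \begin{equation}\label{eq:point}
    \mult_p^VP\le n-1+\prod_{k=0}^{n-1}\big(d+k(\delta-1)\big).
  \end{equation}
\end{Thm}

Let $\cN(n,d,\delta)$ be the largest finite value of $\mult_p^VP$ over
all $p$ and all $V,P$ as in~\eqref{eq:VP}. The
bound~\eqref{eq:bin-point} has order $\delta^n$ with respect to
$\delta$. The true order is $\delta^{n-1}$.

\begin{Cor}\label{cor:N}
  The ratio of $\cN(n,d,\delta)$ to $d(d+\delta)^{n-1}$ lies between
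  two positive constants depending only on $n$. Moreover,
  \begin{align*}
    \cN(2,d,\delta)&=d(d+\delta-1)+1\qquad\text{for }d\le\delta+1,\\
    \cN(3,1,\delta)&=\delta(2\delta-1)+2.
  \end{align*}
\end{Cor}

The method also applies when $P$ and the $Q_i$ are Laurent polynomials
on $(\C^*)^n$. As in~\cite{bin:morse}, let $\Delta(P)$ be the Newton
polytope of $P$, let $\Delta(V)$ be the convex hull of the exponents
occurring in $Q_1/x_1,\ldots,Q_n/x_n$, and let $\Delta_x$ be the
standard simplex. Put $\Delta_k:=\Delta(P)+k\Delta(V)$, and normalize
the mixed volume by $\MV(\Delta,\ldots,\Delta)=\vol(\Delta)$.

\begin{Cor}\label{cor:toric}
  For non-zero Laurent $V,P$, the multiplicity cycles in $(\C^*)^n$
  satisfy
  \[
    \deg\mc^{n-r}\le n!\,\MV(\Delta_0,\ldots,\Delta_{r-1},
    \Delta_x,\ldots,\Delta_x).
  \]
  In particular, every finite multiplicity is at most
  $n!\vol(\Delta_{n-1}+\Delta_x)$.
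\end{Cor}

The last bound appears in~\cite{bin:morse} with an additional factor
$2^{n+1}$, under the hypothesis $(n-1)\Delta_x\subset\Delta(P)$.

Let us describe the proof. Write $c_k=V^kP/k!$, so that
$\sum c_k(x)\tau^k$ is the Taylor series of $P$ along the trajectory
through $x$. The quantity $\max_k|c_k/c_0|^{1/k}$ is roughly the
inverse of the distance to the nearest zero of this series. On a
suitable blow-up its poles form a nef divisor $Y$. Since the $k$-th
derivative enters only through its $k$-th root, high derivatives can
be included at no cost: the $s$-th power of $Y$ is bounded in terms of
the degrees of the first $s$ derivatives. On the other hand, over each
stratum we find a divisor on which $V$ becomes homogeneous. A
computation on a surface then shows that the stratum contributes to
the intersection numbers of $Y$ at least in proportion to its jump.

The idea of controlling the multiplicity function by algebraic cycles
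is Binyamini's~\cite{bin:morse,bin:cycles}. For the ordinary
multiplicity of a divisor, the degrees of the components of the upper
level sets are bounded by Demailly's self-intersection
inequality~\cite{dem}, which is treated algebraically in~\cite{eln}.
Theorem~\ref{thm:cycles} may be viewed as an analog for multiplicities
along a vector field, although the proof does not use these results.

\subsection{Contents of the paper}

Standard tools are collected in~\secref{sec:prelims}. The divisor
attached to a stratum is constructed in~\secref{sec:val}, and the
upper and lower estimates for $Y$ are proved in~\secref{sec:Y}.
In~\secref{sec:estimates} we prove the multiplicity estimates in their
general form, give examples, and state what remains open. The main
notations are listed in Appendix~\ref{sec:notations}.

\section{General preliminaries}\label{sec:prelims}

All varieties are defined over $\C$. On smooth varieties, divisors are
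allowed to have rational coefficients. They are actual divisors rather
than classes, and $D\ge D'$ means that $D-D'$ is effective.

\subsection{Nef divisors and general sections}

If $D_1,\ldots,D_q$ are nef divisors on a projective variety and $W$
is a subvariety of dimension $q$, then $D_1\cdots D_q\cdot W\ge0$
\cite[\S1.4]{laz}. Hence an intersection number is monotone in each
factor, provided that the other factors are nef.

We use Bertini's theorem in the following form. On a smooth projective
variety, an intersection $S$ of general members of base-point-free
linear systems is smooth, though possibly empty or disconnected. Given
finitely many subvarieties in advance, we may assume that $S$ meets
each of them in the expected dimension or not at all. We may also
assume that finitely many given prime divisors restrict to reduced
divisors on $S$.

\subsection{Contracted curves on a surface}\label{sec:surface-prelim}

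Let $S$ be a smooth projective surface, possibly disconnected, and let
$\pi:S\to X$ be a morphism which is generically finite on each
component. Fix $z\in X$, and let $\cE$ be the finite set of
irreducible curves mapped to $z$. For a divisor $D$ on $S$ we write
\begin{equation}\label{eq:split}
  D=D_z+D',
\end{equation}
where $D_z$ is supported on $\cE$ and $D'$ has no component in $\cE$.
The intersection matrix of $\cE$ is negative definite~\cite{mum}. The
divisor in the following lemma is an instance of Mumford's numerical
pull-back.

\begin{Lem}\label{lem:B}
  Let $\Gamma$ be a sum of distinct curves of $\cE$, and let $\cE_0$
  be the set of the remaining curves.
  \begin{enumerate}
  \item There is a divisor $B$ such that $B-\Gamma$ is effective and
    supported on $\cE_0$, and $B\cdot C=0$ for all $C\in\cE_0$.
  \item Let $f$ be a rational function, non-zero on each component of
    $S$ and regular near $\pi^{-1}(z)$. If $f$ vanishes to order at
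    least $a$ on each component of $\Gamma$, then $\dv f\ge aB$ near
    $\pi^{-1}(z)$.
  \end{enumerate}
\end{Lem}
\begin{proof}
  Suppose that $D$ is supported on $\cE_0$ and that $D\cdot C\le0$ for
  all $C\in\cE_0$. Write $D=D_+-D_-$ with $D_\pm$ effective and without
  common components. Then $0\ge D\cdot D_-\ge-D_-^2$, so $D_-=0$ and
  $D$ is effective.

  For (1), solve the equations $D\cdot C=-\Gamma\cdot C$ for
  $C\in\cE_0$, with $D$ supported on $\cE_0$, and put $B=\Gamma+D$.
  For (2), let $D$ be the part of $\dv f-aB$ supported on $\cE_0$. The
  remaining part is effective near $\pi^{-1}(z)$, and
  $(\dv f-aB)\cdot C=0$ for $C\in\cE_0$. Hence $D\cdot C\le0$, and $D$
  is effective.
\end{proof}

\subsection{Rees valuations}

A \emph{divisorial valuation} of the function field of an irreducible
variety $U$ is the order of vanishing along a prime divisor on a
normal birational model. Its value group is $\Z$, and we denote its
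residue field by $\Bbbk_v$. The following is standard
(cf.~\cite[Chapter~10]{hs}).

\begin{Fact}\label{fact:rees}
  Let $Z\subset U$ be irreducible of codimension $r\ge1$, and let
  $f_0,\ldots,f_m$ generate an ideal of $\cO_{U,Z}$ which is primary
  to the maximal ideal. There is a divisorial valuation $v$ with center
  $Z$ with the following property. If $v(f_l)=\min_iv(f_i)$, then
  $\Bbbk_v$ is algebraic over the field generated by $\C(Z)$ and the
  residues of the $f_i/f_l$. The transcendence degree of $\Bbbk_v$
  over $\C(Z)$ is $r-1$.
\end{Fact}
\begin{proof}
  Shrink $U$ so that the $f_i$ are regular and their common zero set
  is $Z$. The normalized blow-up of $(f_0,\ldots,f_m)$ is finite over
  a closed subvariety of $U\times\PP^m$, and the preimage of $Z$ in it
  is a divisor. Take a component of this divisor which dominates $Z$.
\end{proof}

\section{Valuations and multiplicities}\label{sec:val}

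In this section and the next, $U$ is an irreducible affine variety of
dimension $n\ge1$, possibly singular, $V$ is a $\C$-derivation of
$\cO(U)$, and $P\in\cO(U)$ is non-zero. Formulas~\eqref{eq:mult},
\eqref{eq:sigma} and~\eqref{eq:pointwise} and Definition~\ref{def:mc}
apply without change. Put
\[
  c_k:=V^kP/k!,\qquad\text{so that}\qquad Vc_k=(k+1)c_{k+1}.
\]
For an irreducible $Z\subset U$, let $\mu(Z)$ be the least $k$ such
that $c_k$ does not vanish identically on $Z$. For a stratum $Z$, let
$\mu'(Z)$ be the maximum of $\mu(Z')$ over all irreducible
$Z'\supsetneq Z$. Then $Z$ is a component of $\Sigma_k$ exactly when
$\mu'(Z)<k\le\mu(Z)$, so
\begin{equation}\label{eq:jump}
  j(Z)=\mu(Z)-\mu'(Z).
\end{equation}
By Krull's theorem, the codimension of a stratum $Z$ is at most
$\mu(Z)$.

\begin{Prop}\label{prop:val}
  Let $Z$ be a stratum of codimension $r$, and let $\mu=\mu(Z)$. There
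  are a divisorial valuation $v$ with center $Z$ and an integer
  $\omega\ge1$ such that:
  \begin{enumerate}
  \item $v(c_k)=(\mu-k)\omega$ for $0\le k\le\mu$;
  \item the residues in $\Bbbk_v$ of the functions
    \begin{equation}\label{eq:g}
      g_k:=c_{\mu-1}^k\,c_k/c_0,\qquad k=1,\ldots,r-1,
    \end{equation}
    are algebraically independent over $\Bbbk:=\C(Z)$.
  \end{enumerate}
\end{Prop}
\begin{proof}
  Since $Z$ is a component of $\Sigma_\mu$, Fact~\ref{fact:rees}
  applies to the functions $f_i=c_i^{\mu!/(\mu-i)}$, $0\le i<\mu$. Let
  $v$ be the resulting valuation. Then $v(c_\mu)=0$ and
  \[
    \rho:=\min_{0\le i<\mu}\frac{v(c_i)}{\mu-i}>0.
  \]
  The valuation ring $\cO_v$ is a localization of a finitely generated
  $\C$-algebra, so $v(Vf)$ is bounded below for $f\in\cO_v$. Every
  $f\in\C(U)^*$ is a unit of $\cO_v$ times a power of a uniformizer.
  Hence $v(Vf/f)$ is bounded below as well, and we may define the
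  integer
  \[
    \omega:=\max_{f\in\C(U)^*}\big(v(f)-v(Vf)\big).
  \]
  Taking $f=c_{\mu-1}$ gives $\omega\ge v(c_{\mu-1})\ge\rho>0$.

  Let $G=\bigoplus_{m\in\Z}\{v\ge m\}/\{v>m\}$ be the graded ring of
  $v$. It equals $\Bbbk_v[\sigma,\sigma^{-1}]$, where $\sigma$ is the
  class of a uniformizer, so $\Frac G$ has transcendence degree $r$
  over $\Bbbk$. By the definition of $\omega$, $V$ induces a
  \emph{non-zero} derivation $\partial$ of $G$ of degree $-\omega$. It
  vanishes on $\Bbbk$, because $V$ preserves $\cO_{U,Z}$ and
  $\omega>0$.

  For $0\le i\le\mu$, let $b_i\in G$ be the class of $c_i$ if
  $v(c_i)=(\mu-i)\rho$, and let $b_i=0$ otherwise. Thus
  $b_\mu\in\Bbbk^*$. By Fact~\ref{fact:rees}, every element of
  $\Bbbk_v$ is algebraic over $\Bbbk(b_0,\ldots,b_{\mu-1})$. So is
  $\sigma$, since some $b_i$ is non-zero of positive degree. Therefore
  \begin{equation}\label{eq:alg}
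    \Frac G\text{ is algebraic over }\Bbbk(b_0,\ldots,b_{\mu-1}).
  \end{equation}

  Suppose that $\omega>\rho$. For $i<\mu$ with $b_i\ne0$ we have
  \[
    v(Vc_i)=v(c_{i+1})\ge(\mu-i-1)\rho>v(c_i)-\omega,
  \]
  so $\partial b_i=0$. By~\eqref{eq:alg} this forces $\partial=0$, a
  contradiction. Hence $\omega=\rho$ and $v(c_i)\ge(\mu-i)\omega$. The
  opposite inequality follows from $v(c_i)\le v(c_{i+1})+\omega$ and
  $v(c_\mu)=0$. This proves (1). It also shows that all $b_i$ are
  non-zero and that $\partial b_i=(i+1)b_{i+1}$ for $i<\mu$.

  Put $t=b_{\mu-1}$, $u_i=b_i/b_0$ and $K_s=\Bbbk(t,u_1,\ldots,u_s)$.
  The element $t$ has non-zero degree, so it is transcendental over
  $\Bbbk$. We have
  \begin{equation}\label{eq:du}
    \partial t\in\Bbbk,\qquad
    \partial u_i=(i+1)u_{i+1}-u_1u_i\quad(1\le i<\mu).
  \end{equation}
  Suppose that for some $1\le s\le r-1$ the element $u_s$ lies in the
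  algebraic closure $\Omega$ of $K_{s-1}$ in $\Frac G$.
  By~\eqref{eq:du} we have $\partial K_{s-1}\subset\Omega$, and hence
  $\partial\Omega\subset\Omega$. Since $u_1\in\Omega$, \eqref{eq:du}
  gives $u_1,\ldots,u_\mu\in\Omega$. Then $\Omega$ contains
  $b_0=b_\mu/u_\mu$ and all the $b_i$, so $\Omega=\Frac G$
  by~\eqref{eq:alg}. This is impossible, as $\Omega$ has transcendence
  degree at most $s<r$ over $\Bbbk$.

  Thus $t,u_1,\ldots,u_{r-1}$ are algebraically independent over
  $\Bbbk$. The residue of $g_k$ is $t^ku_k$, and (2) follows.
\end{proof}

\section{Estimates for the distance divisor}\label{sec:Y}

To measure degrees we fix the following data.

\begin{Def}\label{def:data}
  A \emph{compactification} of $(U,V,P)$ consists of:
  \begin{enumerate}
  \item a projective variety $X$ containing $U$ as a dense open subset;
  \item nef Cartier divisors $L,F$ supported on $X\setminus U$, such
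    that $c_k\in H^0(X,\cO(L+kF))$ for all $k\ge0$;
  \item a morphism from $X$ to a projective space which restricts to
    an embedding of $U$.
  \end{enumerate}
  We write $H$ for the pull-back of the hyperplane class. For an
  irreducible $Z\subset U$ with closure $\bar Z$ in $X$ we put
  $\deg Z=H^{\dim Z}\cdot\bar Z$.
\end{Def}

In the situation of~\eqref{eq:VP} one takes $X=\PP^n$, $L=dH$ and
$F=(\delta-1)H$, where $H$ is the hyperplane at infinity.

\subsection{The distance divisor}\label{sec:Y-def}

Let $N$ be the largest finite value of $\mult_p^VP$ on $U$. We assume
that $N\ge1$, since otherwise there are no strata. The functions
$c_0,\ldots,c_N$ are then non-zero. Put $M=N!$. Both $N$ and $M$ will
disappear from the final estimates.

Choose a birational morphism $\pi:\tilde X\to X$, with $\tilde X$
smooth and projective, such that
\[
  \phi:=\big[(c_1/c_0)^{M}:(c_2/c_0)^{M/2}:\cdots:(c_N/c_0)^{M/N}\big]
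\]
is a morphism $\tilde X\to\PP^{N-1}$. We also require that for each
stratum $Z$, the valuation chosen in Proposition~\ref{prop:val} is the
order along a prime divisor $E_Z\subset\tilde X$. We keep the names
$L,F,H$ for the pull-backs to $\tilde X$.

\begin{Def}\label{def:Y}
  The \emph{distance divisor} $Y$ on $\tilde X$ is the divisor whose
  coefficient along a prime divisor $D$ is
  \begin{equation}\label{eq:Y}
    \ord_DY=\max_{1\le k\le N}\frac{\ord_Dc_0-\ord_Dc_k}{k}.
  \end{equation}
\end{Def}

By definition,
\begin{equation}\label{eq:Y-eff}
  kY+\dv(c_k/c_0)\ge0,\qquad k=1,\ldots,N.
\end{equation}
The components of $\phi$ are sections of $\cO(MY)$ with no common zero
in codimension one. Since $\phi$ is a morphism, they have no common
zero at all. Hence $MY$ is the pull-back of the hyperplane class under
$\phi$, and $Y$ is nef. We also put
\begin{equation}\label{eq:Phi}
  \Phi:=\dv c_0+L\ge0,\qquad \Xi_s:=\Phi+sF-sY\quad(s\ge1).
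\end{equation}

\subsection{Upper bounds for intersection numbers}

\begin{Lem}\label{lem:Xi}
  If a prime divisor $D$ has negative coefficient in $\Xi_s$, then
  $\dim\phi(D)\le s-2$.
\end{Lem}
\begin{proof}
  The $k$-th coordinate vanishes on $\phi(D)$ unless $k$ attains the
  maximum in~\eqref{eq:Y}. If $\dim\phi(D)\ge s-1$, at least $s$
  indices attain it, and one of them satisfies $k\ge s$. Since
  $\dv c_k+L+kF\ge0$, for this index
  \[
    k\ord_D(Y-F)=\ord_Dc_0-\ord_Dc_k-k\ord_DF\le\ord_D\Phi.
  \]
  As $\ord_D\Phi\ge0$ and $k\ge s$, we get
  $s\ord_D(Y-F)\le\ord_D\Phi$.
\end{proof}

\begin{Prop}\label{prop:upper}
  For $0\le s\le n$ and nef divisors $D_1,\ldots,D_{n-s}$ on
  $\tilde X$,
  \[
    s!\;Y^s\cdot D_1\cdots D_{n-s}\le
    (L+F)(L+2F)\cdots(L+sF)\cdot D_1\cdots D_{n-s}.
  \]
\end{Prop}
\begin{proof}
  The case $s=0$ is trivial, so let $s\ge1$. If $\dim\phi(D)\le s-2$,
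  then $s-1$ general hyperplanes have no common point on $\phi(D)$, so
  $D\cdot Y^{s-1}$ is numerically trivial. Lemma~\ref{lem:Xi} thus
  gives $\Xi_s\cdot Y^{s-1}\cdot D_1\cdots D_{n-s}\ge0$, that is,
  \[
    s\,Y^s\cdot D_1\cdots D_{n-s}\le
    Y^{s-1}\cdot(L+sF)\cdot D_1\cdots D_{n-s}.
  \]
  Since $L+sF$ is nef, we conclude by induction on $s$.
\end{proof}

\subsection{The contribution of a stratum}\label{sec:lower}

Fix $2\le r\le n$. Let $\Lambda\subset X$ be the intersection of $n-r$
general hyperplane sections. Let $S\subset\tilde X$ be the
intersection of $\pi^{-1}(\Lambda)$ with the preimages under $\phi$ of
$r-2$ general hyperplanes. For divisors $D_1,D_2$ on $\tilde X$,
\begin{equation}\label{eq:on-S}
  (D_1\cdot D_2)_S=M^{r-2}\,D_1\cdot D_2\cdot Y^{r-2}\cdot H^{n-r}.
\end{equation}
By Bertini's theorem we may assume the following.
\begin{enumerate}
\item[(G1)] $S$ is a smooth surface, and $\pi$ is generically finite
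  on each of its components. No component lies in the support of $L$,
  of $F$, or of $\dv c_k$ for $k\le N$, and each component meets
  $\pi^{-1}(U)$.
\item[(G2)] For each stratum $Z$ of codimension $r$, the set
  $\bar Z\cap\Lambda$ consists of $\deg Z$ points of $U$. At each such
  point $z$ we have $c_{\mu(Z)}(z)\ne0$, and $Z$ is the only component
  of $\Sigma_{\mu'(Z)+1}$ through $z$. These sets are disjoint for
  different strata of codimension $r$.
\item[(G3)] For each such $Z$, the curve $E_Z|_S$ is reduced. None of
  its components lies on a component of $\dv c_k$, $k\le N$, other
  than $E_Z$.
\end{enumerate}
We write $Y,\Phi$ also for the restrictions to $S$. Since the
components of $\phi$ generate $\cO(MY)$, formula~\eqref{eq:Y} remains
valid for curves on $S$.

Now fix a stratum $Z$ of codimension $r$. Write $E=E_Z$, $\mu=\mu(Z)$
and $\mu'=\mu'(Z)$, and let $\omega$ and $g_k$ be as in
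Proposition~\ref{prop:val}. For $z\in Z\cap\Lambda$, let $\Gamma_z$ be
the part of the curve $E|_S$ lying over $z$, so that
$E|_S=\sum_z\Gamma_z$. Let $w_z$ be the number of poles of $g_1$ on
the normalization of $\Gamma_z$, counted with multiplicity.

\begin{Lem}\label{lem:w}
  We have
  $\displaystyle\sum_{z\in Z\cap\Lambda}w_z\ge\frac{M^{r-2}}{(r-1)!}\deg Z$.
\end{Lem}
\begin{proof}
  Put $h_1=g_1$, and for $2\le k\le r-1$ put
  \[
    h_k=g_k/g_1^k=(c_k/c_0)\big/(c_1/c_0)^k.
  \]
  Let $\tilde E\to E$ be a resolution on which the restrictions of
  $h_1,\ldots,h_{r-1}$ are morphisms to $\PP^1$. Their polar divisors
  $\Pi_1,\ldots,\Pi_{r-1}$ are nef. By Proposition~\ref{prop:val}(2),
  $\tilde E\to\bar Z\times(\PP^1)^{r-1}$ is a surjective morphism of
  varieties of the same dimension. Hence
  \[
    \Pi_1\cdots\Pi_{r-1}\cdot H^{n-r}\ge\deg Z.
  \]

  Let $T=Y+\dv(c_1/c_0)$. For $2\le k\le r-1$, the divisors $kT$ and
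  $kT+\dv h_k=kY+\dv(c_k/c_0)$ are effective by~\eqref{eq:Y-eff}. By
  Proposition~\ref{prop:val}(1) we have $\ord_EY=\omega$, and neither
  of them contains $E$. Pulling them back to $\tilde E$ gives
  $kT|_{\tilde E}\ge\Pi_k$. As $T$ is linearly equivalent to the nef
  divisor $Y$, we obtain on $\tilde E$
  \[
    (r-1)!\;\Pi_1\cdot Y^{r-2}\cdot H^{n-r}\ge\deg Z.
  \]
  For general $S$, the preimage of $S$ in $\tilde E$ is the
  normalization of $E|_S$. Therefore
  $\sum_zw_z=M^{r-2}\,\Pi_1\cdot Y^{r-2}\cdot H^{n-r}$.
\end{proof}

\begin{Prop}\label{prop:local}
  Let $z\in Z\cap\Lambda$, and let $B$ be the divisor given by
  Lemma~\ref{lem:B} for $\Gamma=\Gamma_z$. Write $\Phi=\Phi_z+\Phi'$
  and $Y=Y_z+Y'$ as in~\eqref{eq:split}. Then, on $S$,
  \begin{align}
    Y\cdot\Phi_z&\ge(\mu Y'-\Phi')\cdot B,\label{eq:loc-a}\\
    \Phi'\cdot B&\le\mu'\,Y'\cdot B,\label{eq:loc-b}\\
    Y'\cdot B&\ge w_z.\label{eq:loc-c}
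  \end{align}
  In particular $Y\cdot\Phi_z\ge j(Z)\,w_z$.
\end{Prop}
\begin{proof}
  By (G3) and Proposition~\ref{prop:val}(1), along each component of
  $\Gamma_z$ the function $c_k$ has order $(\mu-k)\omega$ for
  $k\le\mu$, and $Y$ has coefficient $\omega$. Near $\pi^{-1}(z)$ we
  have $\Phi=\dv c_0$, and $c_\mu$ is a unit. By Lemma~\ref{lem:B}(2)
  and~\eqref{eq:Y-eff} with $k=\mu$,
  \begin{equation}\label{eq:near}
    Y\ge\Phi/\mu\ge\omega B\ge0\quad\text{and}\quad
    \dv c_{\mu-1}\ge\omega B\qquad\text{near }\pi^{-1}(z).
  \end{equation}

  The divisor $\mu Y_z-\Phi_z$ has no component in $\Gamma_z$, so it
  is orthogonal to $B$. The divisor $\Phi$ is principal near
  $\pi^{-1}(z)$, so it is orthogonal to $B$ too. Thus
  \[
    (\mu Y'-\Phi')\cdot B=(\mu Y-\Phi)\cdot B=\mu\,Y\cdot B.
  \]
  This proves~\eqref{eq:loc-a}, because $Y$ is nef and
  $\Phi_z\ge\mu\omega B\ge\mu B$.

  Let $C\subset S$ be an irreducible curve which meets $\pi^{-1}(z)$
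  and is not contained in it. Then $C\cdot B\ge0$, and only such
  curves contribute to~\eqref{eq:loc-b}. The image $\pi(C)$ is a curve
  in $\Lambda$ through $z$. By (G2), $\pi(C)\cap U$ is not contained
  in $Z$, and therefore not in $\Sigma_{\mu'+1}$. So $\ord_Cc_k=0$ for
  some $k\le\mu'$. If $k\ge1$, then $\ord_C\Phi\le k\ord_CY$
  by~\eqref{eq:Y}, and if $k=0$, then $\ord_C\Phi=0$. Since
  $\ord_CY\ge0$, in both cases $\ord_C\Phi\le\mu'\ord_CY$. This
  proves~\eqref{eq:loc-b}.

  The divisor $Y_z-\omega B$ is orthogonal to $B$, and so is the
  effective divisor $B-\Gamma_z$. Hence
  \begin{align*}
    Y'\cdot B=(Y-\omega B)\cdot B
    &=(Y-\omega B)\cdot\Gamma_z+Y\cdot(B-\Gamma_z)\\
    &\ge(Y-\omega B)\cdot\Gamma_z.
  \end{align*}
  By~\eqref{eq:Y-eff} and~\eqref{eq:near}, both $Y-\omega B$ and
  \[
    Y-\omega B+\dv g_1=\big(Y+\dv(c_1/c_0)\big)
    +\big(\dv c_{\mu-1}-\omega B\big)
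  \]
  are effective near $\pi^{-1}(z)$. Neither contains a component of
  $\Gamma_z$. So the pull-back of $Y-\omega B$ to the normalization of
  $\Gamma_z$ dominates the polar divisor of $g_1$. This
  proves~\eqref{eq:loc-c}. The last assertion follows from the three
  inequalities and~\eqref{eq:jump}.
\end{proof}

\section{Multiplicity estimates}\label{sec:estimates}

\subsection{The multiplicity cycles}

We can now prove the general form of our main estimate.

\begin{Thm}\label{thm:general}
  For any compactification of $(U,V,P)$ and $1\le r\le n=\dim U$,
  \[
    \deg\mc^{n-r}\le L\cdot(L+F)\cdots(L+(r-1)F)\cdot H^{n-r}.
  \]
\end{Thm}
\begin{proof}
  We may assume that there are strata of codimension $r$. All sums
  below run over these strata. For $r=1$ we have
  $\Phi\ge\sum\mu(Z)E_Z$ and $E_Z\cdot H^{n-1}\ge\deg Z$. So
  $\sum j(Z)\deg Z\le\Phi\cdot H^{n-1}=L\cdot H^{n-1}$.

  For $r\ge2$, take the surface $S$ of~\secref{sec:lower}. By
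  Lemma~\ref{lem:w} and Proposition~\ref{prop:local},
  \[
    \frac{M^{r-2}}{(r-1)!}\sum_Zj(Z)\deg Z
    \le\sum_Z\sum_{z\in Z\cap\Lambda}(Y\cdot\Phi_z)_S\le(Y\cdot\Phi)_S.
  \]
  The second inequality holds because the points $z$ are distinct,
  $\Phi$ is effective and $Y$ is nef. By~\eqref{eq:on-S} we get
  \[
    \deg\mc^{n-r}\le(r-1)!\;Y^{r-1}\cdot L\cdot H^{n-r},
  \]
  and Proposition~\ref{prop:upper} with $s=r-1$ completes the proof.
\end{proof}

Return to the setting of~\eqref{eq:VP}. Let $W\subset\C^n$ be an
irreducible $V$-invariant variety of dimension $\kappa\ge1$ on which
$P$ does not vanish identically. Take $U=W$, let $X$ be its closure in
$\PP^n$, and let $H$ be the section by the hyperplane at infinity.
With $L=dH$ and $F=(\delta-1)H$, Theorem~\ref{thm:general} shows that
the multiplicity cycles of $W$ satisfy
\begin{equation}\label{eq:W}
  \deg\mc^{\kappa-r}\le\beta_r\deg W,\qquad r=1,\ldots,\kappa.
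\end{equation}
For $W=\C^n$ this is~\eqref{eq:main}.

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
  Let $X$ be a smooth projective toric variety whose fan refines the
  normal fans of $\Delta(P),\Delta(V),\Delta_x$. These polytopes
  define base-point-free divisors $L,F,H$ supported on the boundary.
  The sections of $L+kF$ are the Laurent polynomials supported in
  $\Delta_k$, and intersection numbers equal $n!$ times the
  corresponding mixed volumes \cite[\S3.4, \S5.4]{ful}. Since $V^kP$
  is supported in $\Delta_k$, Theorem~\ref{thm:general} gives the
  first assertion.

  For $k\le n-1$, a translate of $\Delta_k$ lies in $\Delta_{n-1}$. By
  monotonicity and multilinearity, the sum of the $n$ mixed volumes is
  at most $\vol(\Delta_{n-1}+\Delta_x)$. Now
  apply~\eqref{eq:pointwise}.
\end{proof}

\subsection{The case of a single point}

Theorem~\ref{thm:point} is the case $W=\C^n$ of the following.

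\begin{Thm}\label{thm:point-W}
  Let $V,P$ be as in~\eqref{eq:VP}, and let $W$ be an irreducible
  invariant variety of dimension $\kappa\ge1$. Let $p\in W$ be a point
  where $\mu:=\mult_p^VP$ is finite. Then
  $\mu\le(\beta_1+\cdots+\beta_\kappa)\deg W$. If $d\ge\kappa-1$, then
  \[
    \mu\le\beta_\kappa\deg W+\kappa-1.
  \]
\end{Thm}
\begin{proof}
  Since $\mu$ is finite, $P$ does not vanish identically on $W$. The
  first bound follows from~\eqref{eq:pointwise} and~\eqref{eq:W}. For
  the second we may assume that $\kappa\ge2$. If $\{p\}$ is not a
  stratum of $W$, the same argument gives
  \[
    \mu\le(\beta_1+\cdots+\beta_{\kappa-1})\deg W
    \le(\kappa-1)\beta_{\kappa-1}\deg W\le\beta_\kappa\deg W.
  \]

  Suppose that $\{p\}$ is a stratum, so that $\mu\ge\kappa$. We
  apply~\secref{sec:lower} to $U=W$, with $r=\kappa$ and $z=p$. By
  Lemma~\ref{lem:Xi}, a general $S$ misses every prime divisor with
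  negative coefficient in $\Xi_{\kappa-1}$. Thus
  $\Xi:=\Xi_{\kappa-1}|_S$ is effective. Near $\pi^{-1}(p)$ it equals
  $\Phi-(\kappa-1)Y$. Write $\Xi=\Xi_p+\Xi'$ as in~\eqref{eq:split}.
  We claim that
  \begin{equation}\label{eq:excess}
    \Xi'\cdot B\le\Xi\cdot H.
  \end{equation}
  Let $C$ be a component of $\Xi'$ which meets $\pi^{-1}(p)$, and let
  $\ell$ be a general affine-linear function vanishing at $p$. On $S$
  the divisor $\dv\ell+H$ is effective and does not contain $C$. It
  dominates $B$ by Lemma~\ref{lem:B}(2). Hence $C\cdot H\ge C\cdot B$.
  The other components of $\Xi$ contribute nothing to the left side
  of~\eqref{eq:excess} and a non-negative amount to the right side.
  This proves the claim.

  Using~\eqref{eq:loc-a}, \eqref{eq:excess} and $d\ge\kappa-1$, we
  compute on $S$:
  \begin{align*}
    (\mu-\kappa+1)\,Y'\cdot B
    &=(\mu Y'-\Phi')\cdot B+\Xi'\cdot B\\
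    &\le Y\cdot\Phi+\Xi\cdot H=d\,Y\cdot H+\Xi\cdot H\\
    &\le\frac{d}{\kappa-1}\big((\kappa-1)Y+\Xi\big)\cdot H\\
    &=\frac{d\,\big(d+(\kappa-1)(\delta-1)\big)}{\kappa-1}\,(H\cdot H)_S.
  \end{align*}
  By~\eqref{eq:on-S} and Proposition~\ref{prop:upper} with
  $s=\kappa-2$, the last expression is at most
  $M^{\kappa-2}\beta_\kappa\deg W/(\kappa-1)!$. On the other hand,
  \eqref{eq:loc-c} and Lemma~\ref{lem:w} give
  $Y'\cdot B\ge M^{\kappa-2}/(\kappa-1)!$. Therefore
  $\mu-\kappa+1\le\beta_\kappa\deg W$.
\end{proof}

\subsection{Sharpness}

The next proposition completes the proof of Theorem~\ref{thm:cycles}.

\begin{Prop}\label{prop:sharp}
  Let $a_1,\ldots,a_n\in\C^*$ be distinct, let $\lambda\in\C^n$ be
  general, and put
  \[
    V=\sum_{i=1}^na_ix_i^\delta\,\partial_{x_i},\qquad
    P=\sum_{i=1}^n\lambda_ix_i^d-1.
  \]
  Then $\Sigma_{n+1}=\emptyset$, and for $r\le n$ the set $\Sigma_r$
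  is smooth, of pure codimension $r$ and of degree $\beta_r$.
  Consequently $\mc^{n-r}=[\Sigma_r]$, and~\eqref{eq:pointwise} is an
  equality everywhere.
\end{Prop}
\begin{proof}
  Put $y_i=a_ix_i^{\delta-1}$. Up to a non-zero constant factor,
  $V^kP(x)$ is the $k$-th moment of the measure on $\C$ obtained by
  placing the masses $\lambda_ix_i^d$ at the points $y_i$ and the mass
  $-1$ at $0$. Let $s(x)$ be the number of distinct values among those
  $y_i$ for which $x_i\ne0$. These values are non-zero.

  For a non-empty set $I$ of indices, the points of $(\C^*)^I$ at
  which all $y_i$, $i\in I$, coincide lie on finitely many lines
  through the origin. For general $\lambda$, the sum
  $\sum_{i\in I}\lambda_ix_i^d$ vanishes at none of these points. So
  for every $x$ our measure has exactly $s(x)+1$ atoms. By the
  Vandermonde determinant, $x\in\Sigma_r$ implies $s(x)\ge r$. In
  particular $\Sigma_{n+1}=\emptyset$. The same argument without the
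  atom at $0$ shows that the leading forms of $P,\ldots,V^{n-1}P$ have
  no common zero other than the origin.

  On the open set $\{s(x)\ge r\}$, the map $(P,\ldots,V^{r-1}P)$ has
  rank $r$ with respect to $\lambda$. By Sard's theorem, for general
  $\lambda$ these $r$ equations are transversal along $\Sigma_r$. By
  the statement on leading forms, their projective zero set has no
  component at infinity. B\'ezout's theorem now gives
  $\deg\Sigma_r=\beta_r$. Finally, smoothness implies that a point of
  multiplicity $\mu$ lies on exactly one component of each of
  $\Sigma_1,\ldots,\Sigma_\mu$.
\end{proof}

\begin{Rem}
  No other choice of cycles allows one of the bounds~\eqref{eq:main}
  to be lowered while the others and~\eqref{eq:pointwise} are kept.
  Indeed, suppose that in the example above some effective cycles
  $C^{n-r}$ of codimension $r$ and degree at most $\beta_r$
  satisfy~\eqref{eq:pointwise}, with their coefficients in place of
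  $j$. Testing at general points of $\Sigma_1,\Sigma_2,\ldots$ in turn
  gives $C^{n-r}=[\Sigma_r]$ for every $r$.
\end{Rem}

\begin{proof}[Proof of Corollary~\ref{cor:N}]
  Theorem~\ref{thm:point} gives
  $\cN(n,d,\delta)\le n\beta_n\le n!\,d(d+\delta)^{n-1}$. For the lower
  bound we use two standard examples. For
  \[
    V=\partial_{x_1}+x_1^\delta\partial_{x_2}+\cdots
    +x_{n-1}^\delta\partial_{x_n},\qquad P=x_n^d,
  \]
  the multiplicity at the origin is $d(1+\delta+\cdots+\delta^{n-1})$.
  A diagonal linear field with $\Q$-independent eigenvalues has a
  Zariski dense trajectory, and on it linear algebra produces a finite
  multiplicity of at least $\binom{n+d}{n}-1\ge d^n/n!$. Together
  these prove the first assertion.

  Let $n=2$. The upper bound is~\eqref{eq:point}, and for $d=1$ it is
  attained by the first example above. For $2\le d\le\delta+1$, take
  \[
    P=y+x^d+y^d,\qquad
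    V=P_y\,\partial_x-P_x\,\partial_y
    +y^{\delta-1}(x\,\partial_x+d\,y\,\partial_y).
  \]
  Then $V$ has degree at most $\delta$, $V(0)=\partial_x$, and
  \[
    VP=d\,y^{\delta-1}P+d(d-1)\,y^{d+\delta-1}.
  \]
  On the trajectory through the origin, $x$ has order $1$, and
  $\dot y=-d\,x^{d-1}+d\,y^\delta$ shows that $y$ has order $d$. Since
  $P(0)=0$, the displayed equation shows that $P$ has order
  $d(d+\delta-1)+1$.

  Finally let $n=3$ and $d=1$. We may assume that $P=x_3$ and that its
  multiplicity $\mu$ is finite and positive. Put
  $V_0=Q_1(x_1,x_2,0)\partial_{x_1}+Q_2(x_1,x_2,0)\partial_{x_2}$ and
  $P_0=Q_3(x_1,x_2,0)$. Modulo $t^\mu$, the trajectory of $V$ agrees
  with a trajectory of $V_0$, and $\dot x_3$ agrees with $P_0$ along
  it. Thus $P_0$ has multiplicity $\mu-1$ for $V_0$. Conversely, every
  planar pair $V_0,P_0$ of degree at most $\delta$ arises in this way,
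  from $V=V_0+P_0\partial_{x_3}$. Hence
  $\cN(3,1,\delta)=1+\cN(2,\delta,\delta)=\delta(2\delta-1)+2$.
\end{proof}

\subsection{Comparison with earlier estimates}

\subsubsection{Arbitrary dimension}

The bound~\eqref{eq:main} is smaller than~\eqref{eq:bin-cycles} by a
factor of at least $2^n$ in every codimension, and it needs no
hypothesis on $d$. By the inequality of arithmetic and geometric
means, the right side of~\eqref{eq:point} is at most
\[
  \Big(d+\frac{(n-1)(\delta-1)}2\Big)^n+n-1.
\]
This improves~\eqref{eq:bin-point}. It also
improves~\eqref{eq:bin-second} at non-singular points: the shift
$\tilde a_{n,\delta}$ is replaced by one that is linear in $n$, and
the trajectory need not be Zariski dense.

\subsubsection{Dimension three}

By Theorem~\ref{thm:point} and Corollary~\ref{cor:N}, we have
$\cN(3,d,\delta)\le\beta_3+2$ for all $d,\delta$. In our notation the
bound of~\cite{gjr} is $\beta_3+d^2(d+\delta-1)+d$, and its refinement
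in~\cite{bin:morse} is $\beta_3+\beta_2+\beta_1+d(d-1)^2$. Taking
powers of $P$ gives $\cN(3,d,\delta)\ge d\,\cN(3,1,\delta)$. So for
fixed $d$ our bound is asymptotically exact as $\delta\to\infty$.

\subsubsection{Several points}

Let $W$ be as in~\eqref{eq:W}, for instance the Zariski closure of a
trajectory. Let $p_1,\ldots,p_\nu\in W$ be distinct points of finite
multiplicity. Let $a_q(T)$ be the largest number of them lying on one
irreducible variety of dimension $q$ and degree at most $T$.
Summing~\eqref{eq:pointwise} over the points and using~\eqref{eq:W}
gives
\[
  \sum_{i=1}^\nu\mult_{p_i}^VP\le
  \deg W\sum_{r=1}^\kappa a_{\kappa-r}(\beta_r\deg W)\,\beta_r.
\]
This is Nesterenko's estimate~\cite{nest} with explicit constants. It
includes the case $\kappa<n$, for which the constants
in~\cite{nest,bin:morse} are left unspecified.

\subsection{Concluding remarks}

Theorem~\ref{thm:cycles} is exact for all values of the parameters,
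but we have not determined $\cN(n,d,\delta)$ in general. The remaining
question is how much of the cycle $\mc^0$ can be concentrated at one
point. The bound~\eqref{eq:point} is not always attained. For
$\delta=1$ the field $V$ preserves the space of polynomials of degree
at most $d$, so $\cN(n,d,1)=\binom{n+d}{n}-1$. For fixed $n\ge2$ and
$\delta\ge2$, we do not know whether $\cN(n,d,\delta)\sim d^n/n!$ as
$d\to\infty$. For $n\ge4$ and fixed $d$, we do not know whether the
leading term $(n-1)!\,d\,\delta^{n-1}$ of our bound is correct as
$\delta\to\infty$. We also do not know whether the hypothesis
$d\ge n-1$ is needed in~\eqref{eq:point} when $n\ge4$.

Finally, one may ask for an analog of the distance divisor for several
commuting vector fields, with a view to the Noetherian multiplicities
of Gabrielov and Khovanskii~\cite{gk}.

\appendix

\section{List of notations}\label{sec:notations}

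\begin{center}
\begin{tabular}{|c|p{0.52\textwidth}|c|}
  \hline
  Notation & Meaning & Definition\\ \hline
  $\beta_r$ & B\'ezout number of $P,\ldots,V^{r-1}P$ & \eqref{eq:beta}\\
  $\Sigma_k$ & Points of multiplicity at least $k$ & \eqref{eq:sigma}\\
  $j(Z)$, $\mc^q$ & Jump of a stratum, multiplicity cycle & Definition~\ref{def:mc}\\
  $D_z$, $D'$ & Part of a divisor lying over $z$, and the rest & \eqref{eq:split}\\
  $B$ & Numerical pull-back of a curve over $z$ & Lemma~\ref{lem:B}\\
  $c_k$ & Taylor coefficient $V^kP/k!$ & \secref{sec:val}\\
  $\mu(Z)$, $\mu'(Z)$ & Generic multiplicity on $Z$, and its maximum on larger varieties & \secref{sec:val}\\
  $L,F,H$ & Divisors measuring degrees & Definition~\ref{def:data}\\
  $Y$ & Distance divisor & Definition~\ref{def:Y}\\
  $\Phi$, $\Xi_s$ & Divisor of $P$, and $\Phi+sF-sY$ & \eqref{eq:Phi}\\
  \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

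\bibitem{bin:morse} G.~Binyamini, \emph{Multiplicity estimates: a
  Morse-theoretic approach}, Duke Math. J. \textbf{165} (2016),
  95--128; arXiv:1406.1858.

\bibitem{bin:cycles} G.~Binyamini, \emph{Multiplicity estimates,
  analytic cycles and Newton polytopes}, arXiv:1407.1183.

\bibitem{bs} G.~Binyamini and Y.~Salant, \emph{Sharp zero estimates
  for trajectories of polynomial vector fields}, arXiv:2609.24148.

\bibitem{bm} W.~D.~Brownawell and D.~W.~Masser, \emph{Multiplicity
  estimates for analytic functions. I}, J. Reine Angew. Math.
  \textbf{314} (1980), 200--216; \emph{II}, Duke Math. J. \textbf{47}
  (1980), 273--295.

\bibitem{dem} J.-P.~Demailly, \emph{A numerical criterion for very
  ample line bundles}, J. Differential Geom. \textbf{37} (1993),
  323--374.

\bibitem{eln} L.~Ein, R.~Lazarsfeld and M.~Nakamaye,
  \emph{Zero-estimates, intersection theory, and a theorem of
  Demailly}, in: Higher-dimensional complex varieties (Trento, 1994),
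  de Gruyter, 1996.

\bibitem{ful} W.~Fulton, \emph{Introduction to toric varieties},
  Princeton University Press, 1993.

\bibitem{gab} A.~Gabrielov, \emph{Multiplicity of a zero of an
  analytic function on a trajectory of a vector field}, in: The
  Arnoldfest, Fields Inst. Commun. \textbf{24}, Amer. Math. Soc.,
  1999; arXiv:math/9702229.

\bibitem{gjr} A.~Gabrielov, F.~Jean and J.-J.~Risler,
  \emph{Multiplicity of polynomials on trajectories of polynomial
  vector fields in $\C^3$}, Banach Center Publ. \textbf{44} (1998).

\bibitem{gk} A.~Gabrielov and A.~Khovanskii, \emph{Multiplicity of a
  Noetherian intersection}, in: Geometry of differential equations,
  Amer. Math. Soc. Transl. Ser.~2, \textbf{186}, 1998.

\bibitem{hs} C.~Huneke and I.~Swanson, \emph{Integral closure of
  ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem{laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry
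  I}, Springer, 2004.

\bibitem{mum} D.~Mumford, \emph{The topology of normal singularities
  of an algebraic surface and a criterion for simplicity}, Publ. Math.
  IH\'ES \textbf{9} (1961), 5--22.

\bibitem{nest} Yu.~V.~Nesterenko, \emph{Estimates for the number of
  zeros of certain functions}, in: New advances in transcendence
  theory (Durham, 1986), Cambridge University Press, 1988.

\bibitem{risler} J.-J.~Risler, \emph{A bound for the degree of
  nonholonomy in the plane}, Theoret. Comput. Sci. \textbf{157}
  (1996), 129--136.

\end{thebibliography}

\end{document}
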